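\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cR}{\mathcal R}
\newcommand{\sS}{\mathsf S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[An integral formula for arbitrary affine connections]{An integral formula for arbitrary affine connections and its equality cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Reilly type formula of Li and Xia from a two-parameter family to every torsion-free connection, paired with any metric and any density. Heintze--Karcher, Minkowski and Lichnerowicz inequalities follow from a lower bound for a corrected Ricci tensor. The correction vanishes for equiaffine statistical structures, and we decide in each dimension which inequalities survive without it. We also study the equality cases, which we list explicitly for the Li--Xia family. In general, a closed manifold admits a structure attaining the Lichnerowicz bound if and only if it is a twisted sphere, so exotic spheres occur. Finally, every closed simply connected manifold of dimension other than four has an equiaffine statistical structure of positive Ricci curvature.
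\end{abstract}

\maketitle

\section{Introduction}

Reilly's formula \cite{Re} turns a lower Ricci bound into sharp inequalities on manifolds with boundary. Given a metric $\bar g$ and a function $V=e^u$, Li and Xia \cite{LX} proved such a formula for the connections
\begin{equation}\label{LXconn}
D^{\alpha,\gamma}_YZ=\bar\nabla_YZ+\alpha\,du(Y)Z+\alpha\,du(Z)Y+\gamma\,\bar g(Y,Z)\bar\nabla u .
\end{equation}
They deduced Heintze--Karcher, Minkowski and Lichnerowicz inequalities, and showed that equality in the first two makes the boundary umbilical. Huang, Ma and Zhu added a density and a dimension parameter in the static case \cite{HMZ1}, and proved Colesanti type inequalities \cite{HMZ2}. Fujitani \cite{Fu} observed that \eqref{LXconn} is a statistical connection for a conformal metric. On closed statistical manifolds, an integral Bochner formula and the Lichnerowicz bound are due to Opozda \cite{Op}.

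In this article we allow any torsion-free connection, and we ask how far the inequalities and their rigidity extend.

Throughout, $\Omega$ is a compact connected manifold of dimension $n\ge2$ with possibly empty boundary $\Sigma$. It carries a torsion-free connection $D$, a Riemannian metric $g=\la\cdot,\cdot\ra$ and a smooth positive density $\mu$. \emph{No relation among the three is assumed.} Define a $1$-form $\beta$ and, for each vector $X$, a $2$-form $C_X$ by
\[
D_Y\mu=\beta(Y)\mu,\qquad C_X(Y,Z)=\tfrac12\big[(D_Zg)(Y,X)-(D_Yg)(Z,X)\big].
\]
The triple $(g,D,\mu)$ is an \emph{equiaffine statistical structure} if $\beta=0$ and $C=0$. With $|C_X|^2=\sum_{i,j}C_X(e_i,e_j)^2$ in an orthonormal frame, put
\[
\cR(X,X)=\Ric^D(X,X)-(D_X\beta)(X)-|C_X|^2 .
\]
Let $\nabla\phi$ be the $g$-gradient, $\dv$ the divergence with respect to $\mu$, and $L=\dv\nabla$. Let $\Hess^D\phi$ be the symmetric part of $(Y,Z)\mapsto\la D_Y\nabla\phi,Z\ra$. On $\Sigma$, let $\nu$ be the outward unit normal and $dA=\iota_\nu\mu$. For tangent vectors $Y,Z$ set
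\[
\II(Y,Z)=-\la D_YZ,\nu\ra,\quad \theta(Y)=\la D_Y\nu,\nu\ra,\quad
H=\sum_{i=1}^{n-1}\la D_{e_i}\nu,e_i\ra+\beta(\nu),
\]
where $e_1,\dots,e_{n-1}$ is an orthonormal frame of $\Sigma$.

\begin{theorem}\label{thm:formula}
For $\phi\in C^\infty(\Omega)$, write $\nabla\phi=T+\phi_\nu\nu$ along $\Sigma$. Then
\begin{multline}\label{reilly}
\int_\Omega\Big[(L\phi)^2-|\Hess^D\phi|^2-\cR(\nabla\phi,\nabla\phi)\Big]d\mu\\
=\int_\Sigma\Big[H\phi_\nu^2+\II(T,T)-2(d\phi_\nu+\phi_\nu\theta)(T)\Big]dA .
\end{multline}
\end{theorem}

The formulas of \cite{LX} and \cite{HMZ1} are special cases with $C=0$; see Section \ref{sec:not}. As in \cite{LX}, the proof integrates the Ricci identity for $X=\nabla\phi$. The point is that $DX$ need not be symmetric, because its skew part is $C_X$, which involves no derivative of $X$.

For $N\in(-\infty,0)\cup(n,\infty)$ let $\cR_N=\cR-\beta\otimes\beta/(N-n)$. We allow $N=n$ only when $\beta=0$, and then $\cR_n=\cR$. For an equiaffine statistical structure, $\cR_n=\Ric^D$.

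\begin{theorem}\label{thm:ineq}
The following hold, with $\Sigma\ne\emptyset$ in {\rm(i)} and {\rm(ii)}.
\begin{itemize}
\item[(i)] {\bf Heintze--Karcher type inequality.} If $\cR_N\ge0$ and $H>0$, then
\[
\mu(\Omega)\le\frac{N-1}{N}\int_\Sigma\frac{dA}{H}.
\]
\item[(ii)] {\bf Minkowski type inequality.} If $\cR_N\ge0$ and $\II>0$, then for every $f\in C^\infty(\Sigma)$, with $\eta=df+f\theta$,
\[
\int_\Sigma\big[Hf^2-\II^{-1}(\eta,\eta)\big]dA\le\frac{N-1}{N\mu(\Omega)}\Big(\int_\Sigma f\,dA\Big)^2 .
\]
\item[(iii)] {\bf Lichnerowicz type inequality.} If $\cR_N\ge\kappa g$ with $\kappa>0$, the first nonzero eigenvalue of $-L$ satisfies $\lambda_1\ge\frac{N}{N-1}\kappa$ in each of the following cases:

{\bf a)} $\Sigma=\emptyset$;

{\bf b)} $\Sigma\neq\emptyset$ and $H\ge0$, with the Dirichlet condition;

{\bf c)} $\Sigma\neq\emptyset$ and $\II\ge0$, with the Neumann condition.
\end{itemize}
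\end{theorem}

When discussing equality in (iii), we scale $g$ so that $\kappa=n-1$. A \emph{twisted sphere} is a union of two $n$-discs glued by a diffeomorphism of $S^{n-1}$.

\begin{theorem}\label{thm:eq}
Assume the hypotheses of the relevant part of Theorem \ref{thm:ineq}.
\begin{itemize}
\item[(1)] Equality in {\rm(i)} or {\rm(iii)} forces $N=n$. Moreover $\Omega$ is diffeomorphic to a disc in cases {\rm(i)} and {\rm(iii\,b)}, is homeomorphic to a disc in case {\rm(iii\,c)}, and is a twisted sphere in case {\rm(iii\,a)}.
\item[(2)] Let the structure be equiaffine statistical and let $N=n$. Equality holds
\begin{itemize}
\item in {\rm(i)} if and only if some vector field $X$ with $DX=I$ is a positive multiple of $\nu$ along $\Sigma$;
\item in {\rm(ii)} if and only if $f=\la X,\nu\ra$, where $DX=cI$ for a constant $c$;
\item in {\rm(iii)} if and only if $D\nabla\phi=-\phi I$ has a nonzero solution satisfying the boundary condition.
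\end{itemize}
\end{itemize}
\end{theorem}

For Levi-Civita connections, Obata \cite{Ob} showed that equality in (iii\,a) occurs only on the round sphere. One might hope to recover at least the standard smooth structure. This is not possible.

\begin{theorem}\label{thm:exotic}
Every twisted $n$-sphere carries an equiaffine statistical structure with $\Ric^D\ge(n-1)g$ and $\lambda_1=n$.
\end{theorem}

Thus the closed manifolds on which equality can occur are exactly the twisted spheres. They include all homotopy spheres of dimension at least six \cite[\S9]{M2}, among them Hitchin's spheres, which have no metric of positive scalar curvature \cite{Hi}. Within the family \eqref{LXconn} the rigidity is much stronger. Below, $\sigma$ is the metric of the unit sphere $S^{n-1}$.

\begin{theorem}\label{thm:LX}
Let $D=D^{\alpha,\gamma}$ satisfy the hypotheses of one of the inequalities of \cite[Theorem 1.3]{LX}. Put $\hat g=V^{-2\gamma}\bar g$ and $W=V^{-(\alpha+\gamma)}$. Equality holds if and only if $\Omega$ is covered by $\hat g$-geodesic polar coordinates $(r,\xi)$, $0\le r\le R$, in which
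\begin{equation}\label{model}
\hat g=dr^2+b(r)^2\sigma,\qquad W=v(r)+b(r)\,a\cdot\xi,\qquad bv''-b''v=\varepsilon b .
\end{equation}
Here $a\in\mathbb R^n$ is constant, and the remaining data are as follows.
\begin{itemize}
\item Heintze--Karcher and Minkowski: $\varepsilon=0$, and $\Omega$ is a ball.
\item Dirichlet: $\varepsilon=1$, $\Omega$ is a ball, and $(vb'-v'b)(R)=0$.
\item Closed: $\varepsilon=1$, and $r=R$ is a second pole, so $\Omega$ is the standard sphere.
\item Neumann: as in the closed case, with $\xi$ restricted to a closed hemisphere.
\end{itemize}
\end{theorem}

The simplest conceivable form of Theorem \ref{thm:ineq} would involve $\Ric^D$ alone. The next result says exactly when that form is true.

\begin{theorem}\label{thm:sharp}
Let $D\mu=0$ and $N=n$, and replace $\cR_n$ by $\Ric^D$ in Theorem \ref{thm:ineq}. For every $n\ge3$, all five assertions become false. For $n=2$, assertions {\rm(ii)} and {\rm(iii\,c)} remain true for every $D$ and $g$, and the other three become false.
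\end{theorem}

Finally, the curvature hypothesis can be met on many manifolds that have no metric of positive Ricci curvature, such as simply connected spin manifolds of dimension $4k\ge8$ with nonzero $\hat A$-genus.

\begin{theorem}\label{thm:exist}
Suppose that a closed manifold has a Morse function without critical points of index one. Then it carries an equiaffine statistical structure with $\Ric^D>0$. In particular, so does every closed simply connected manifold of dimension $n\neq4$.
\end{theorem}

\begin{remark}\
\begin{itemize}
\item[(i)] The proof of Theorem \ref{thm:ineq} follows Reilly \cite{Re}, Ros \cite{Ros} and \cite{LX}. The form of part (ii) goes back to Colesanti \cite{Co} and Kolesnikov--Milman \cite{KM}. Part (iii\,a) for equiaffine statistical structures is \cite[Theorem 9.9]{Op}; see also \cite{Fu}. The centro-affine case is studied in \cite{Mi,HI}. Related spectral gap bounds from twisted gradients appear in \cite{ABJ,Hu}. The two-dimensional part of Theorem \ref{thm:sharp} may be compared with Assouline's Brunn--Minkowski inequalities for sprays \cite{As}.
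\item[(ii)] Borghini, Fogagnolo and Pinamonti \cite{BFP} studied equality in the substatic Heintze--Karcher inequality, including horizons, which we do not treat. Section \ref{sec:LX} starts from the same conformal splitting as theirs. For null-homologous boundaries, Theorem 3.1(ii) of the arXiv version of \cite{BFP} lists only radial potentials, that is, $a=0$. The vector $a$ cannot be omitted. On the Euclidean unit ball, $V=1+x_1/2$ has $\Ric^{D^{0,1}}=0$ and gives equality, although $V$ is not constant on $\Sigma$.
\item[(iii)] On a closed equiaffine statistical manifold, $\Ric^D>0$ implies $b_1=0$ \cite{Op}. We do not know whether the fundamental group must be finite, nor whether Theorem \ref{thm:exist} extends to all simply connected $4$-manifolds.
\end{itemize}
\end{remark}

Section \ref{sec:pre} collects preliminaries, and Section \ref{sec:bochner} proves Theorem \ref{thm:formula}. Theorems \ref{thm:ineq}--\ref{thm:exotic} are proved in Sections \ref{sec:HK} and \ref{sec:Lich}, Theorem \ref{thm:LX} in Section \ref{sec:LX}, and Theorems \ref{thm:sharp} and \ref{thm:exist} in Section \ref{sec:curv}. One curvature computation is deferred to the Appendix.

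\section{Preliminaries and notations}\label{sec:pre}

\subsection{Classical results}
We use two facts from differential topology. Every diffeomorphism of a sphere is isotopic to one preserving the round density \cite{Mo}. Every closed simply connected manifold of dimension at least five has a Morse function without critical points of index one \cite[Theorem 8.1]{M2}. We also need two elementary lemmas.

\begin{lemma}\label{lem:morse}
Suppose that $\phi\in C^\infty(\Omega)$ has definite Hessian at each critical point.
\begin{itemize}
\item[(a)] If $\Sigma=\emptyset$, then $\Omega$ is a twisted sphere.
\item[(b)] If $\phi=0$ and $\phi_\nu>0$ on $\Sigma\ne\emptyset$, and all critical points are minima, then $\Omega$ is diffeomorphic to a disc.
\item[(c)] If $\phi_\nu=0$ on $\Sigma\ne\emptyset$, then $\Omega$ is homeomorphic to a disc.
\end{itemize}
In each case there is a unique local minimum $p$, and all nonconstant gradient lines issue from $p$. In {\rm(a)} and {\rm(c)} they end at the unique local maximum. In {\rm(c)} both points lie on $\Sigma$.
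\end{lemma}

\begin{proof}
The flow of $-\nabla\phi$ exists for all positive time. The basins of the minima are disjoint open sets. They cover the complement of the finitely many critical maxima, which is connected. Hence the minimum is unique. In (a) and (c) the same argument applies to $-\phi$. Now (a) and (b) are standard \cite[\S\S3--4]{M1}. In (c), $\Sigma$ is invariant under the flow, so it contains both critical points. A level set near $p$ is a radial graph over a hemisphere, and the flow exhibits $\Omega$ as its suspension.
\end{proof}

\begin{lemma}\label{lem:pos}
Let $P_0,P_1,P_2$ be continuous symmetric $2$-tensors on $\Omega$. Assume that $P_2\ge0$, and that $P_1(Y,Y)>0$ whenever $Y\neq0$ and $P_2(Y,Y)=0$. Then for each $\Lambda$ we have $P_0+sP_1+s^2P_2\ge\Lambda g$ for all large $s$.
\end{lemma}

\begin{proof}
By compactness of the unit tangent bundle, $P_1+s_0P_2>0$ for some $s_0$. For $s\ge s_0$ the tensor is at least $P_0+s(P_1+s_0P_2)$.
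\end{proof}

\subsection{Notations under affine connections}\label{sec:not}
We write $\Ric^D(Y,Z)=\tr\big(U\mapsto R^D(U,Y)Z\big)$. This tensor is symmetric if $D$ has a parallel density. Let $K$ be a symmetric $(1,2)$-tensor, and put $K_Y=K(Y,\cdot)$ and $(\tr K)(Y)=\tr K_Y$. Tracing the curvature of $D+K$ gives
\begin{multline}\label{ricK}
\Ric^{D+K}(Y,Z)=\Ric^D(Y,Z)+(\dv^D K)(Y,Z)-(D_Y\tr K)(Z)\\+(\tr K)(K_YZ)-\tr(K_YK_Z),
\end{multline}
where $(\dv^DK)(Y,Z)=\tr\big(U\mapsto(D_UK)(Y,Z)\big)$.

We also write $\nabla$ for the Levi-Civita connection of $g$, and use $g$ to identify $K$ with a cubic tensor. If $K$ is totally symmetric and $\tr K=d\chi$, then $(g,\nabla+K,e^\chi\vol_g)$ is an equiaffine statistical structure. For a $1$-form $\zeta$ on a $k$-dimensional Riemannian manifold, the tensor
\begin{equation}\label{S}
\sS(\zeta)_{ijl}=\frac{\zeta_ig_{jl}+\zeta_jg_{il}+\zeta_lg_{ij}}{k+2}
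\end{equation}
is totally symmetric with trace $\zeta$.

For $D=D^{\alpha,\gamma}$, take $g=V^{\alpha-\gamma}\bar g$ and $\mu=V^\tau\vol_{\bar g}$, where $\tau=(n+1)\alpha+\gamma$. Then $D\mu=0$, and $Dg=-(\alpha+\gamma)(n+2)\sS(du)$ is symmetric. Let $\bar\nu,d\bar A,\bar h,\bar H$ be the Riemannian boundary data of $\bar g$, and put $\varrho=V^{(\alpha-\gamma)/2}$. Then
\[
dA=\frac{V^\tau}{\varrho}d\bar A,\quad H=\frac{\bar H+(n-1)\alpha u_{\bar\nu}}{\varrho},\quad
\II=\varrho(\bar h-\gamma u_{\bar\nu}\bar g),\quad\theta=\frac{\alpha+\gamma}2du .
\]
With these substitutions, \eqref{reilly} is \cite[Theorem 1.1]{LX}. Theorem \ref{thm:ineq} with $N=n$, $\kappa=n-1$ and $f=V^{-(\alpha+\gamma)/2}$ gives the inequalities of \cite[Theorem 1.3]{LX}; note that $\eta=0$ for this $f$. Taking $(\alpha,\gamma)=(0,1)$ and multiplying $\mu$ by a positive function gives the setting of \cite{HMZ1}.

\section{Bochner technique for general affine connections}\label{sec:bochner}

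\begin{proposition}\label{prop:vf}
Let $X$ be a vector field, with $X=T+f\nu$ along $\Sigma$. Then
\begin{multline}\label{vf}
\int_\Omega\Big[(\dv X)^2-\tr(DX\circ DX)-\Ric^D(X,X)+(D_X\beta)(X)\Big]d\mu\\
=\int_\Sigma\Big[Hf^2+\II(T,T)-2(df+f\theta)(T)\Big]dA .
\end{multline}
\end{proposition}

\begin{proof}
The Ricci identity gives, as in \cite{LX,Op},
\[
\tr D(D_XX)=\tr(DX\circ DX)+X(\tr DX)+\Ric^D(X,X).
\]
Since $\dv Y=\tr DY+\beta(Y)$ for all $Y$, the integrand on the left of \eqref{vf} is the divergence of $Z=(\dv X)X-D_XX$.

Let $D^\Sigma$ be the tangential part of $D$ on $\Sigma$. The two terms $f\la D_\nu X,\nu\ra$ in $\la Z,\nu\ra$ cancel, which leaves
\[
\la Z,\nu\ra=f\big(\tr D^\Sigma T+\beta(T)+fH\big)+\II(T,T)-df(T)-f\theta(T).
\]
Differentiating $dA=\iota_\nu\mu$ gives $D^\Sigma dA=(\beta+\theta)\otimes dA$. Hence $\dv_{dA}T=\tr D^\Sigma T+\beta(T)+\theta(T)$, and
\[
\la Z,\nu\ra=Hf^2+\II(T,T)-2(df+f\theta)(T)+\dv_{dA}(fT).
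\]
The divergence theorem, on $\Omega$ and on $\Sigma$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $X=\nabla\phi$. As $D$ is torsion-free, the expression
\[
(D_Yd\phi)(Z)=(D_Yg)(X,Z)+\la D_YX,Z\ra
\]
is symmetric in $Y,Z$. Therefore
\begin{equation}\label{split}
\la D_YX,Z\ra=\Hess^D\phi(Y,Z)+C_X(Y,Z).
\end{equation}
So $\tr(DX\circ DX)=|\Hess^D\phi|^2-|C_X|^2$, and \eqref{vf} becomes \eqref{reilly}.
\end{proof}

Write $\ell=\tr DX$ for $X=\nabla\phi$, so that $L\phi=\ell+\beta(X)$. Define
\[
E=\Big|\Hess^D\phi-\frac \ell n g\Big|^2+\frac{\big((N-n)\ell-n\beta(X)\big)^2}{nN(N-n)}\ge0,
\]
where the last term is omitted if $N=n$. Expanding the square turns \eqref{reilly} into
\begin{multline}\label{defect}
\int_\Omega\Big[\frac{N-1}N(L\phi)^2-\cR_N(\nabla\phi,\nabla\phi)-E\Big]d\mu\\
=\int_\Sigma\Big[H\phi_\nu^2+\II(T,T)-2(d\phi_\nu+\phi_\nu\theta)(T)\Big]dA .
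\end{multline}
If $N\ne n$ and $E=0$ at a critical point of $\phi$, then $L\phi=\ell=0$ there. Thus:
\begin{equation}\label{Nn}
\text{if $E\equiv0$ and $L\phi\neq0$ at some critical point, then $N=n$.}
\end{equation}

\section{Heintze--Karcher type and Minkowski type inequalities}\label{sec:HK}

\begin{proof}[Proof of Theorems \ref{thm:ineq} and \ref{thm:eq} for {\rm(i)}]
Solve $L\phi=1$ with $\phi|_\Sigma=0$. Then $T=0$, and \eqref{defect} gives
\[
\mu(\Omega)^2=\Big(\int_\Sigma\phi_\nu\,dA\Big)^2\le\int_\Sigma H\phi_\nu^2\,dA\int_\Sigma\frac{dA}H
\le\frac{N-1}N\mu(\Omega)\int_\Sigma\frac{dA}H .
\]

Suppose equality holds. Then $E\equiv0$. By the maximum principle, $\phi$ has an interior minimum and $\phi_\nu>0$. So $N=n$ by \eqref{Nn}, and $\Hess^D\phi=g/n$. At a critical point $\Hess^D\phi$ is the ordinary Hessian, so Lemma \ref{lem:morse}(b) applies. In the statistical case, $X=n\nabla\phi$ satisfies $DX=I$ by \eqref{split}, and it is a positive multiple of $\nu$ on $\Sigma$.

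Conversely, let $\beta=0$, $DX=I$ and $X|_\Sigma=f\nu$ with $f>0$. The tangential and normal parts of $D_Y(f\nu)=Y$ give
\begin{equation}\label{radial}
fH=n-1,\qquad df+f\theta=0 .
\end{equation}
Hence $n\mu(\Omega)=\int_\Sigma f\,dA=(n-1)\int_\Sigma H^{-1}dA$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ineq} and \ref{thm:eq} for {\rm(ii)}]
Solve $L\phi=\mu(\Omega)^{-1}\int_\Sigma f\,dA$ with $\phi_\nu=f$. The inequality follows from \eqref{defect} and
\begin{equation}\label{square}
\II(T,T)-2\eta(T)\ge-\II^{-1}(\eta,\eta).
\end{equation}
Equality forces $E\equiv0$. In the statistical case with $N=n$, this says that $D\nabla\phi$ is a constant multiple of $I$.

Conversely, let $\beta=0$, $DX=cI$ and $X|_\Sigma=T+f\nu$. Then $R^D(\cdot,\cdot)X=0$, so $\Ric^D(X,X)=0$. The normal part of $D_YX=cY$ reads
\begin{equation}\label{etaT}
\eta=\II(T,\cdot),
\end{equation}
which is the equality case of \eqref{square}. By \eqref{vf}, the left side of (ii) equals $n(n-1)c^2\mu(\Omega)$. So does the right side, since $\int_\Sigma f\,dA=nc\,\mu(\Omega)$.
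\end{proof}

\section{Lichnerowicz type inequalities and twisted spheres}\label{sec:Lich}

\begin{proof}[Proof of Theorems \ref{thm:ineq} and \ref{thm:eq} for {\rm(iii)}]
Let $L\phi=-\lambda_1\phi$. In all three cases the boundary integral in \eqref{defect} is nonnegative. Hence
\[
\lambda_1\Big(\frac{N-1}N\lambda_1-\kappa\Big)\int_\Omega\phi^2d\mu\ge\int_\Omega E\,d\mu\ge0,
\]
which proves the bound.

Suppose equality holds, with $\kappa=n-1$. Then $E\equiv0$. Under each boundary condition, a maximum point of $|\phi|$ is a critical point of $\phi$. So $N=n$ by \eqref{Nn}, and $\Hess^D\phi=-\phi g$. By \eqref{split}, the pair $(\phi,X)$ with $X=\nabla\phi$ satisfies
\[
Y\phi=\la X,Y\ra,\qquad\la D_YX,Z\ra=-\phi\la Y,Z\ra+C_X(Y,Z).
\]
Along any curve this is a homogeneous linear ODE, so $\phi$ and $X$ never vanish simultaneously. Thus the Hessian is definite at every critical point. In the Dirichlet case we may take $\phi<0$ in the interior. Then all critical points are minima and $\phi_\nu>0$. Lemma \ref{lem:morse} gives the topological conclusions.

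In the statistical case the system says $D\nabla\phi=-\phi I$. Conversely, a nonzero solution of this equation with the boundary condition is an eigenfunction with eigenvalue $n$.
\end{proof}

We now construct equality cases. Let $m=n-1$, and let $\omega$ be the round density of $S^m$. Suppose we are given the following data, smooth in $t\in(-1,1)$:
\begin{itemize}
\item metrics $k_t$ on $S^m$;
\item torsion-free connections $\nabla^t$ such that $(k_t,\nabla^t,\omega)$ is equiaffine statistical;
\item positive functions $Q(t)$ and $\rho(t)$ with $Q\dot\rho=-t\rho$.
\end{itemize}
On $(-1,1)\times S^m$ put $X=Q\partial_t$. For $t$-independent fields $Y,Z$ on $S^m$, define
\begin{equation}\label{ansatz}
\begin{gathered}
g=Q^{-1}dt^2+\rho k_t,\qquad\mu=\rho^nQ^{-1}dt\,\omega,\\
D_XX=-tX,\quad D_XY=D_YX=-tY,\quad D_YZ=\nabla^t_YZ-\rho\,\dot k_t(Y,Z)X .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:ansatz}
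The structure \eqref{ansatz} is equiaffine statistical, with $X=\nabla t$ and $DX=-tI$. The tensor $\Ric^D-mg$ annihilates $X$, and on $TS^m$ it equals
\begin{equation}\label{tang}
\Ric^{\nabla^t}-\rho\big(Q\ddot k_t-mt\dot k_t+mk_t\big).
\end{equation}
\end{proposition}

The proof is in the Appendix. Neither $k_t$ nor $\nabla^t$ involves $Q$. So where $k_t$ is strictly concave in $t$, a large $Q$ makes \eqref{tang} positive. This use of concavity is similar in spirit to Perelman's gluing \cite{Pe}.

\begin{proof}[Proof of Theorem \ref{thm:exotic}]
Let $F$ be the gluing diffeomorphism. After an isotopy, $F$ preserves $\omega$. Put $\sigma_-=\sigma$, $\sigma_+=F^*\sigma$ and $l(t)=\sqrt{1-t^2}$.

\emph{Step 1: a concave path of metrics.} For $t_*\in[1/2,1)$, set $\bar k_t=l(t)\sigma_\pm$ when $\pm t\ge t_*$, and
\[
\bar k_t=l(t_*)\Big(\frac{t_*-t}{2t_*}\sigma_-+\frac{t_*+t}{2t_*}\sigma_+\Big)+(t_*^2-t^2)\sigma\qquad\text{when }|t|\le t_* .
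\]
This is a continuous path of metrics. On $[-t_*,t_*]$ its derivative is bounded independently of $t_*$, whereas $|\dot l(t_*)|\to\infty$ as $t_*\to1$. Fix $t_*$ so close to $1$ that both jumps of the derivative are negative definite. Then $\partial_t^2\bar k_t\le-2c\sigma$ as distributions, for some $c>0$.

Mollify $\bar k_t$ in $t$; this preserves the inequality. Patch the result to $\bar k_t$ with a fixed cutoff in $C_c^\infty(-1,1)$ that equals $1$ near $[-t_*,t_*]$. Where the cutoff is not locally constant, $\bar k_t$ is smooth and the mollifications converge in $C^2$. We therefore obtain a smooth path of metrics $k_t$ and a number $t_0<1$ with
\[
\ddot k_t\le-c\sigma\ \text{ for all }t,\qquad k_t=l(t)\sigma_\pm\ \text{ for }\pm t\ge t_0 .
\]
Write $\omega=e^{\chi_t}\vol_{k_t}$. Let $\nabla^t$ be the Levi-Civita connection of $k_t$ plus the tensor $\sS(d\chi_t)$ of \eqref{S}, formed with $k_t$ on $S^m$. For $\pm t\ge t_0$ the function $\chi_t$ is constant on $S^m$, so $\nabla^t$ is the Levi-Civita connection of $\sigma_\pm$.

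\emph{Step 2: the choice of $Q$.} Fix $t_1\in(t_0,1)$, and let $\Lambda$ be large. Choose an even smooth function $Q\ge l^2$ with $Q=l^2$ for $|t|\ge t_1$ and $Q\ge\Lambda$ for $|t|\le t_0$. Let $\rho$ be the even solution of $Q\dot\rho=-t\rho$ that equals $l$ for $|t|\ge t_1$. Integrating inwards from $\pm t_1$ gives
\[
l(t_1)\le\rho(t)\le l(t)\qquad\text{for }|t|\le t_1 .
\]

For $\pm t\ge t_1$, the structure \eqref{ansatz} consists of the round metric $dt^2/(1-t^2)+(1-t^2)\sigma_\pm$, its Levi-Civita connection and its volume. Adding the two poles therefore gives a smooth structure $(g,D,\mu)$ on the given twisted sphere, on which $t$ is a smooth function.

\emph{Step 3: the curvature.} For $\pm t\ge t_0$, the tensor \eqref{tang} equals
\[
\Big[m-1-\frac\rho l\Big(m-\frac Q{l^2}\Big)\Big]\sigma_\pm .
\]
This is nonnegative because $Q\ge l^2$ and $0<\rho\le l$. For $|t|\le t_0$, the tensor \eqref{tang} is at least $\big(l(t_1)c\Lambda-c'\big)\sigma$, with $c'$ independent of $\Lambda$. So $\Ric^D\ge(n-1)g$ for large $\Lambda$. Since $D\nabla t=-tI$, Theorem \ref{thm:eq}(2) gives $\lambda_1=n$.
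\end{proof}

\section{Equality for the two-parameter family}\label{sec:LX}

\begin{proof}[Proof of Theorem \ref{thm:LX}]
We use the triple $(g,D,\mu)$ of Section \ref{sec:not}. Then $g=\hat g/W$ and $D=\hat\nabla+d\psi\otimes I+I\otimes d\psi$, where $\psi=-\log W$. Hence $\nabla\phi=W\hat\nabla\phi$, and
\begin{equation}\label{hat}
D\nabla\phi=W\hat\nabla\hat\nabla\phi-\hat g(\hat\nabla W,\hat\nabla\phi)I .
\end{equation}

We first reduce the Minkowski case to the Heintze--Karcher case. Here $f>0$ and $\eta=0$. If equality holds, \eqref{etaT} gives $T=0$, and $c>0$ because $\int_\Sigma f\,dA=nc\,\mu(\Omega)$. So $X/c$ satisfies the criterion for equality in (i). Conversely, suppose that criterion holds with $X|_\Sigma=f_1\nu$. Then $H>0$ by \eqref{radial}, equality holds in (i), and so $\Sigma$ is a sphere. By \eqref{radial}, $f/f_1$ is constant. Hence equality holds in (ii).

\emph{Necessity.} By Sections \ref{sec:HK} and \ref{sec:Lich}, equality gives a function $\phi$ as in Lemma \ref{lem:morse} with $D\nabla\phi=cI$. Here $c$ is a positive constant if $\varepsilon=0$, and $c=-\phi$ if $\varepsilon=1$. By \eqref{hat}, $\hat\nabla^2\phi$ is pointwise a multiple of $\hat g$.

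We now apply Tashiro's argument \cite{Ta}. The gradient lines are $\hat g$-geodesics. The length of $\hat\nabla\phi$ is constant on each regular level set, as these sets are connected. So $\phi=\phi(r)$, where $r$ is arclength from the minimum $p$ along the gradient lines. Their initial directions $\xi$ fill the unit tangent cone of $\Omega$ at $p$. This is a sphere, or a hemisphere in the Neumann case. The level sets have all principal curvatures equal to $\phi''/\phi'$. Integrating in $r$ and letting $r\to0$ gives $\hat g=dr^2+b^2\sigma$ with $b=\phi'/\phi''(0)$.

Rescale $\phi$, and $c$ with it, so that $\phi'=b$. Then \eqref{hat} reads
\begin{equation}\label{ode}
Wb'-b\,\partial_rW=c(r),\qquad c'=-\varepsilon b .
\end{equation}
Subtracting this equation for two directions $\xi,\xi_0$ shows that
\[
\frac{W(r,\xi)-W(r,\xi_0)}{b(r)}
\]
is independent of $r$. Its limit as $r\to0$ is $dW_p(\xi-\xi_0)$. Therefore $W=v(r)+b(r)\,a\cdot\xi$ with $a=dW_p$, and $vb'-v'b=c$. Differentiating gives \eqref{model}. The conditions at $r=R$ follow from Lemma \ref{lem:morse} and, in the Dirichlet case, from $c(R)=0$.

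\emph{Sufficiency.} Assume \eqref{model}, and put $c=vb'-v'b$. Then \eqref{ode} holds. A radial function $\phi$ with $\phi'=b$ is smooth, since $b$ is odd about each pole. It satisfies $D\nabla\phi=cI$ by \eqref{hat}. If $\varepsilon=0$, then $c=W(p)>0$, and we take $X=\nabla\phi/c$. If $\varepsilon=1$, we take $\phi=-c$, which satisfies the boundary condition. In both cases Theorem \ref{thm:eq}(2) gives equality.
\end{proof}

\section{The curvature hypothesis}\label{sec:curv}

\subsection{Proof of Theorem \ref{thm:sharp} for $n\ge3$}
In an orthonormal frame, write $e=e_1$. Let $J$ be a skew endomorphism of $e^\perp$ with $|J|^2=n(n-1)+2$; it exists because $n\ge3$. For $Y,Z\perp e$ set
\[
K(e,e)=(n-1)e,\qquad K(e,Y)=K(Y,e)=JY-Y,\qquad K(Y,Z)=\la Y,Z\ra e .
\]
Then $\tr K=0$, and
\[
\tr K_e^2=n(n-1)-|J|^2=-2,\qquad\tr K_Y^2=-2|Y|^2,\qquad\tr K_eK_Y=0 .
\]
Thus for all vectors $U$,
\begin{equation}\label{alg}
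\tr K_U^2=-2|U|^2,\qquad\la K(U,U),e\ra\ge|U|^2 .
\end{equation}

On a flat torus, take a parallel frame and $D=\nabla+sK$. The volume is $D$-parallel, and $\Ric^D=2s^2g$ by \eqref{ricK}. The operator $L$ does not depend on $s$. So (iii\,a) fails for large $s$.

Next take $\Omega=[-R,R]\times\mathbb T^{n-1}$, with $g=dx^2+\cosh^2x\,g_{\rm flat}$ and $\mu=\vol_g$. Choose a global orthonormal frame with $e=-\nu$ on both boundary components. To obtain one, rotate $\partial_x$ through the angle $\pi$, in the plane it spans with a fixed torus direction, as $x$ runs from $-R$ to $R$. Put $y=R^2-x^2$ and $D=\nabla+syK$. Then $D\mu=0$ and
\[
\Ric^D=\Ric_g+s\dv^\nabla(yK)+2s^2y^2g .
\]
On $\Sigma$ we have $\dv^\nabla(yK)=2R\la K,e\ra\ge2Rg$ by \eqref{alg}. By Lemma \ref{lem:pos}, $\Ric^D$ exceeds any given multiple of $g$ for large $s$.

Since $D=\nabla$ along $\Sigma$, we have $\II=\tanh R\,g$, $H=(n-1)\tanh R$ and $\theta=0$. Hence (iii\,b) and (iii\,c) fail for large $s$. Both (i) and (ii) with $f=1$ would say
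\[
\int_\Sigma dA\ge n\tanh R\;\mu(\Omega).
\]
This is false for large $R$, because $\mu(\Omega)^{-1}\int_\Sigma dA\to n-1$. \qed

\subsection{Proof of Theorem \ref{thm:sharp} for $n=2$}
We first prove (ii) and (iii\,c). Passing to the orientation cover, we may regard $\mu$ as an area form. Given $\phi$, solve the Dirichlet problem
\[
\tr_gD\,d\psi=-\tr_gD(\iota_{\nabla\phi}\mu),\qquad\psi|_\Sigma=0 .
\]
The operator is elliptic with no zeroth order term and $\Sigma\ne\emptyset$, so a smooth solution exists. Define $Z$ by $\iota_Z\mu=d\psi$, and let $X=\nabla\phi+Z$. Then $Z$ is divergence-free and tangent to $\Sigma$. In an orthonormal frame,
\[
0=\tr_gD(\iota_X\mu)=\mu(e_1,e_2)\big(\la D_{e_2}X,e_1\ra-\la D_{e_1}X,e_2\ra\big).
\]
So $DX$ is symmetric, and $\tr(DX\circ DX)\ge\frac12(\dv X)^2$. Also $\dv X=L\phi$ and $\la X,\nu\ra=\phi_\nu$.

Taking $\phi$ as in the proof of (ii), we obtain (ii) from \eqref{vf} and \eqref{square}. Taking $\phi$ to be a first Neumann eigenfunction, we obtain from \eqref{vf}
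\[
\frac12\lambda_1^2\int_\Omega\phi^2d\mu\ge\kappa\int_\Omega|X|^2d\mu\ge\kappa\int_\Omega|\nabla\phi|^2d\mu .
\]
The last step holds because $Z\perp\nabla\phi$ in $L^2(\mu)$. Hence $\lambda_1\ge2\kappa$.

To disprove (i), take the unit disc with the flat connection and Lebesgue measure, and let $e_r,e_\vartheta$ be the Euclidean polar frame. Choose $g$ so that $\nu=e_r+e_\vartheta$ and $e_\vartheta$ are orthonormal along the circle. Then $D_{e_\vartheta}\nu=2e_\vartheta-\nu$. So $H=2$, and $dA$ is Euclidean arclength. Assertion (i) would say $\pi\le\pi/2$.

To disprove (iii\,a) and (iii\,b), take the round $S^2$ with its area $\mu$ and polar frame $e_1=\partial_r$, $e_2=\partial_\vartheta/\sin r$. Put $q=\frac12\sin^3r$, and let $D$ be the round connection plus the symmetric tensor
\[
K(e_1,e_1)=-5qe_2,\qquad K(e_1,e_2)=qe_1,\qquad K(e_2,e_2)=-qe_2 .
\]
This tensor is trace-free. It is smooth because $\sin r\,e_1$ and $\sin r\,e_2$ are smooth. The diagonal entries of its divergence vanish, and the off-diagonal entry is $q'-3q\cot r=0$. By \eqref{ricK},
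\[
\Ric^D=(1+10q^2)\,e^1\otimes e^1+(1-2q^2)\,e^2\otimes e^2>0 .
\]
Take $g=\Ric^D$, so that $\kappa=1$. The function $z=\cos r$ has mean zero, and
\[
\int|\nabla z|_g^2\,d\mu<\int\sin^2r\,d\mu=2\int z^2d\mu .
\]
Hence $\lambda_1<2$. The same inequality holds on the hemisphere $z\ge0$. Its boundary has $H=0$, since $D_{e_2}e_1=\cot r\,e_2+qe_1$. So its first Dirichlet eigenvalue is also less than $2$. \qed

\subsection{Proof of Theorem \ref{thm:exist}}
As in Witten's deformation \cite{Wi}, we use a large multiple of a Morse function. Let $-w$ be a Morse function without critical points of index one. Choose disjoint Morse charts $z=(x,y)\in\mathbb R^{n-k}\times\mathbb R^k$, in which
\[
w=\text{const}+\tfrac12(|y|^2-|x|^2),\qquad k\neq1 .
\]
Fix a metric $g$ that is Euclidean in these charts.

\emph{Step 1: a reduction.} Let $K$ be totally symmetric with $\tr K=d\chi$. For $s>0$ put $\psi=s(w-\chi)/(n-1)$, and define
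\[
\tilde D=\nabla+sK+d\psi\otimes I+I\otimes d\psi,\qquad\tilde g=e^\psi g,\qquad\tilde\mu=e^{s\chi+(n+1)\psi}\vol_g .
\]
Then $\tilde D\tilde\mu=0$, and $\tilde D\tilde g=-e^\psi\big(2sK+(n+2)\sS(d\psi)\big)$ is symmetric. Applying \eqref{ricK} twice gives
\[
\Ric^{\tilde D}=\Ric_g+sP_1(K)+s^2P_2(K)+(n-1)\,d\psi\otimes d\psi,
\]
where
\[
P_1(K)=\dv^\nabla K-\nabla^2w,\qquad P_2(K)(Y,Y)=dw(K_YY)-|K_Y|^2 .
\]
It suffices to find $K$ for which $P_1(K)$ and $P_2(K)$ satisfy the hypotheses of Lemma \ref{lem:pos}. Note that $P_2$ is concave in $K$.

In dimension $j$, the form $P_2(t\sS(dw))$ has eigenvalues
\begin{equation}\label{eig}
\frac{t|dw|^2}{j+2}\Big(3-\frac{t(j+8)}{j+2}\Big)\qquad\text{and}\qquad\frac{t|dw|^2}{j+2}\Big(1-\frac{2t}{j+2}\Big),
\end{equation}
along $dw$ and on its orthogonal complement respectively. Where $dw\neq0$, it is therefore positive definite for $0<t<1$ in every dimension, and for $0<t<6/5$ when $j\ge2$.

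\emph{Step 2: the local model.} Let $0<\delta<1/5$. In a Morse chart take the direct sum
\[
K^{\rm loc}=(1-\delta)\,\sS_x\big(-\tfrac12d|x|^2\big)\oplus(1+\delta)\,\sS_y\big(\tfrac12d|y|^2\big).
\]
Here $\sS_x$ and $\sS_y$ denote \eqref{S} on the two factors, and a zero-dimensional factor is omitted. Applying \eqref{eig} on each factor gives $P_2(K^{\rm loc})\ge0$. This is where $k\ne1$ is used. The divergence of $\sS_y(\frac12d|y|^2)$ is the metric of $\mathbb R^k$, and similarly for $x$. Hence
\[
P_1(K^{\rm loc})=\delta g,\qquad\tr K^{\rm loc}=d\big(w+\tfrac\delta2|z|^2\big).
\]

\emph{Step 3: patching.} Choose cutoffs $0\le\zeta,\zeta_1\le1$, compactly supported in the charts. We require $\zeta=1$ near the critical points and $\zeta_1=1$ near the support of $\zeta$. Put
\[
\chi=w+\tfrac\delta2\zeta_1|z|^2,\qquad K=\zeta K^{\rm loc}+(1-\zeta)\sS(d\chi).
\]
Then $\tr K=d\chi$.

In the charts $|dw|=|z|$, so $|d\chi-dw|\le c\delta|dw|$ everywhere, with $c$ independent of $\delta$. By \eqref{eig} with $j=n$ and $t=1$, for small $\delta$ we have $P_2(\sS(d\chi))>0$ away from the critical points. Concavity now gives $P_2(K)\ge0$ everywhere, and $P_2(K)>0$ where $\zeta<1$. Where $\zeta=1$ we have $d\zeta=0$, so $P_1(K)=\delta g>0$. By Lemma \ref{lem:pos}, $\Ric^{\tilde D}>0$ for large $s$.

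The last assertion of the theorem follows from the Morse function recalled in Section \ref{sec:pre} when $n\ge5$. When $n=2$ or $3$, the manifold is a sphere. \qed

\section{Appendix: Proof of Proposition \ref{prop:ansatz}}

Write $h=\rho\dot k$, and let $Y,Z,U$ be $t$-independent fields on $S^m$. They commute with $X$. It is immediate that $g(X,\cdot)=dt$, $DX=-tI$ and $X\rho=-t\rho$.

The tensor $Dg$ is symmetric. Indeed $(D_Yg)(Z,U)=\rho(\nabla^t_Yk)(Z,U)$ is symmetric, $(D_Yg)(X,X)=0=(D_Xg)(Y,X)$, and
\[
(D_Xg)(Y,Z)=\big(t\rho k+Qh\big)(Y,Z)=(D_Yg)(X,Z).
\]
Next, $\mu(X,Y_1,\dots,Y_m)=\rho^n\omega(Y_1,\dots,Y_m)$. So $D_X\mu=0$ follows from $X(\rho^n)=-nt\rho^n$, and $D_Y\mu=0$ follows from $\nabla^t\omega=0$. In particular $\Ric^D$ is symmetric.

For arbitrary vectors $U_1,U_2$, the identity $DX=-tI$ gives
\[
R^D(U_1,U_2)X=dt(U_2)U_1-dt(U_1)U_2 .
\]
Hence $\Ric^D(\cdot,X)=m\,dt=mg(\cdot,X)$.

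Finally, the $X$-component of
\[
R^D(X,Y)Z=D_X\big(\nabla^t_YZ-h(Y,Z)X\big)+tD_YZ
\]
is $-Q\dot h(Y,Z)$. The tangential part of $R^D(U,Y)Z$ is
\[
R^{\nabla^t}(U,Y)Z+t\,h(Y,Z)U-t\,h(U,Z)Y .
\]
Taking the trace, we find on $TS^m$
\[
\Ric^D=\Ric^{\nabla^t}-Q\dot h+(m-1)t\,h .
\]
Since $Q\dot h=\rho Q\ddot k-t\rho\dot k$ and $g=\rho k$ on $TS^m$, this gives \eqref{tang}. \qed

\begin{thebibliography}{99}
\bibitem{ABJ} M. Arnaudon, M. Bonnefont and A. Joulin, \emph{Intertwinings and generalized Brascamp--Lieb inequalities}, arXiv:1602.03836.
\bibitem{As} R. Assouline, \emph{Brunn--Minkowski inequalities for sprays on surfaces}, arXiv:2211.04585.
\bibitem{BFP} S. Borghini, M. Fogagnolo and A. Pinamonti, \emph{The equality case in the substatic Heintze--Karcher inequality}, arXiv:2307.04253.
\bibitem{Co} A. Colesanti, \emph{From the Brunn--Minkowski inequality to a class of Poincar\'e-type inequalities}, Commun. Contemp. Math. 10 (2008).
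\bibitem{Fu} Y. Fujitani, \emph{Choi--Wang inequality for affine connections}, arXiv:2507.00385.
\bibitem{Hi} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. 14 (1974).
\bibitem{HI} Y. Hu and M. N. Ivaki, \emph{Weighted centro-affine Poincar\'e inequalities}, arXiv:2606.04774.
\bibitem{HMZ1} G. Huang, B. Ma and M. Zhu, \emph{A Reilly type integral formula and its applications}, arXiv:2201.09439.
\bibitem{HMZ2} G. Huang, B. Ma and M. Zhu, \emph{Colesanti type inequalities for affine connections}, Anal. Math. Phys. 13 (2023).
\bibitem{Hu} B. Huguet, \emph{Intertwining relations for diffusions in manifolds and applications to functional inequalities}, arXiv:1912.05376.
\bibitem{KM} A. V. Kolesnikov and E. Milman, \emph{Poincar\'e and Brunn--Minkowski inequalities on the boundary of weighted Riemannian manifolds}, Amer. J. Math. 140 (2018).
\bibitem{LX} J. Li and C. Xia, \emph{An integral formula for affine connections}, J. Geom. Anal. 27 (2017); arXiv:1609.01008.
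\bibitem{Mi} E. Milman, \emph{Centro-affine differential geometry and the log-Minkowski problem}, arXiv:2104.12408.
\bibitem{M1} J. Milnor, \emph{Morse theory}, Princeton University Press, 1963.
\bibitem{M2} J. Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton University Press, 1965.
\bibitem{Mo} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965).
\bibitem{Ob} M. Obata, \emph{Certain conditions for a Riemannian manifold to be isometric with a sphere}, J. Math. Soc. Japan 14 (1962).
\bibitem{Op} B. Opozda, \emph{Bochner's technique for statistical structures}, Ann. Global Anal. Geom. 48 (2015); arXiv:1504.06307.
\bibitem{Pe} G. Perelman, \emph{Construction of manifolds of positive Ricci curvature with big volume and large Betti numbers}, in: Comparison geometry, MSRI Publ. 30, 1997.
\bibitem{Re} R. C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. 26 (1977).
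\bibitem{Ros} A. Ros, \emph{Compact hypersurfaces with constant higher order mean curvatures}, Rev. Mat. Iberoamericana 3 (1987).
\bibitem{Ta} Y. Tashiro, \emph{Complete Riemannian manifolds and some vector fields}, Trans. Amer. Math. Soc. 117 (1965).
\bibitem{Wi} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. 17 (1982).
\end{thebibliography}

\end{document}
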